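# Logical Characterization of Uninterpreted Programs Beyond Coherence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uninterpreted programs (UPs) compute with functions about which only congruence is known. Their reachability problem is undecidable, but Govind, Shoham and Gurfinkel showed that *coherent* UPs have inductive invariants of term depth 1 and finite bisimulations. We give a characterization that needs no coherence hypothesis. For every UP and every $d$, an invariant of depth $d$ proves a location unreachable exactly when a restricted congruence closure refutes every execution leading to it. We deduce that $k$-coherent programs have invariants of depth $k+1$, or $2k+1$ with recursion, and that both bounds are optimal. This settles the two conjectures of Govind et al., the first with a corrected bound. We also determine the worst-case size of the finite bisimulation of a coherent program, and the complexity of reachability for $k$-coherent programs.

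## I. Introduction

Replacing the operations of a program by uninterpreted functions is a standard abstraction in verification. In the resulting uninterpreted program (UP), feasibility of a single execution is decided by congruence closure in the theory of Equality with Uninterpreted Functions (EUF). Reachability concerns infinitely many executions and is undecidable.

Mathur, Madhusudan and Viswanathan [2] introduced *coherent* UPs (CUPs) to recover decidability. They also introduced $k$-*coherent* programs ($k$-CUPs), whose executions become coherent with the help of $k$ ghost variables. Govind, Shoham and Gurfinkel [1] found that the automaton of [2] is correct only for unary functions. They proved, for all arities, that CUPs have inductive invariants of depth 1 and are bisimilar to finite systems. Their PSPACE bound is limited to unary functions. They conjectured that $k$-CUPs have invariants of depth $k$, and that recursive CUPs have invariants and summaries of depth 1. Later work [3], [4] extends decidability to languages of coherent formulas.

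Coherence is only a sufficient condition for shallow invariants. Our main result (Thm. 1) is a necessary and sufficient condition, valid at every depth and for all UPs, recursive or not. It uses a congruence closure that compares two function applications only if they can be brought to the same program point as terms of depth at most $d$.

This result has several consequences.

- A UP has a quantifier-free safety proof if and only if its error executions have congruence closure refutations of bounded *width* (Thm. 2).
- Depth $k+1$ suffices for $k$-CUPs, and depth $2k+1$ for recursive ones. Neither bound can be lowered, for any $k$ (Thm. 3). Thus the first conjecture of [1] is off by exactly one, and the second is true.
- Every $k$-CUP without calls is bisimilar to a finite system. For CUPs with $n$ variables and a fixed signature of arity $r\ge2$, the worst-case number of states per location is $2^{\Theta(n^{2r-1}\log n)}$ (Thm. 4).

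The notion of width also gives the complexity of reachability for $k$-CUPs (Thm. 5). For bounded arity, it restores the PSPACE and EXPTIME bounds stated in [2]. For unbounded arity, the problems are EXPSPACE- and 2EXPTIME-complete. Finally, the existence of an invariant of *some* depth is undecidable (Thm. 6), so no exact criterion for it can be effective.

Sec. II recalls EUF and Sec. III defines programs. Sec. IV proves the characterization, and Sec. V applies it to $k$-CUPs. Sec. VI treats bisimulation and Sec. VII complexity. Lemmas not proved in the text are proved in the Appendix.

## II. Background

We fix a finite set of function symbols with arities between $1$ and $r$. All formulas are quantifier free. Constants have depth $0$, and the depth of a formula is the largest depth of its terms. A *flat literal* is an *equation* $a\approx b$, a *disequality* $a\not\approx b$, or an *application* $a\approx f(\vec b)$, where $a,b,\vec b$ are constants. We call $a$ the *result* of the application and $\vec b$ its *arguments*. Two applications *match* under an equivalence relation if they have the same symbol and componentwise equivalent arguments.

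Let $\Gamma$ be a finite set of flat literals. A *merge sequence* for $\Gamma$ is a sequence $\sim_0,\sim_1,\dots$ of equivalence relations on constants, starting with the identity. Each step merges either the classes of the two sides of an equation, or the classes of the results of two applications that currently match. The latter is a *congruence step*.

Merging as long as possible yields the congruence closure $\cong_\Gamma$. A merge sequence is a *refutation* if its last relation relates the two sides of a disequality. The set $\Gamma$ is unsatisfiable iff it has a refutation [8].

Let $\sim$ be an equivalence relation, and let $A$ be a set of applications in which matching applications have equivalent results. The *free model* $M(\sim,A)$ has as its universe all formal terms built from the $\sim$-classes. It interprets $a$ as $[a]$. It sends $f$ at $[\vec b]$ to $[a]$ if $(a\approx f(\vec b))\in A$, and at every other tuple to the corresponding formal term. Its universe does not depend on $A$.

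## III. Uninterpreted Programs

A UP is a finite set of procedures. Each is a finite control-flow graph with an entry, an exit, and at most $n$ variables, some designated as parameters or outputs. Edges carry the commands

$$x:=y,\quad x:=f(\vec y),\quad \mathbf{assume}(x=y),\quad \mathbf{assume}(x\ne y),\quad \vec z:=Q(\vec y).$$

Variables other than parameters start with arbitrary values. The main procedure has no parameters and is never called. Its locations are called *targets*. A UP is *iterative* if it has no calls.

The while-programs of [1] are iterative UPs. In that language, a nondeterministic choice can be written as `c := next(c); a := g(c); b := h(c); if (a = b)` on dedicated variables, without affecting coherence.

To each location $\ell$ we attach a predicate $R_\ell(\vec p,\vec v)$. Here $\vec p$ holds the values of the parameters on entry, and $\vec v$ the current values of the variables. Procedure entries, and assumptions, assignments $x:=E$ and calls on edges from $\ell$ to $\ell'$, give the Horn clauses

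$$
\begin{aligned}
\vec p\approx \mathrm{par}(\vec v)&\Rightarrow R_{\mathrm{entry}}(\vec p,\vec v),\\
R_\ell(\vec p,\vec v)\wedge x\bowtie y&\Rightarrow R_{\ell'}(\vec p,\vec v),\\
R_\ell(\vec p,\vec v)\wedge x'\approx E&\Rightarrow R_{\ell'}(\vec p,\vec v[x\mapsto x']),\\
R_\ell(\vec p,\vec v)\wedge \vec q\approx\vec y\wedge R_{\mathrm{exit}(Q)}(\vec q,\vec u)\wedge \vec z\,'\approx \mathrm{out}(\vec u)&\Rightarrow R_{\ell'}(\vec p,\vec v[\vec z\mapsto\vec z\,']),
\end{aligned}
$$

where $\bowtie$ is $\approx$ or $\not\approx$, and $\mathrm{par}$ and $\mathrm{out}$ select the parameters and outputs.

**Definition 1 (Inductive Assertion Map).** An *inductive assertion map* $\eta$ assigns to each $\ell$ a formula over the arguments of $R_\ell$, so that all clauses become valid. It is a *certificate* for $\ell$ if $\eta(\ell)$ is unsatisfiable.

For iterative programs this is the notion of [1]. At the exit of a procedure, $\eta$ is a summary.

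An *execution* $\pi$ is a path from the entry of main that follows calls and returns. It may end inside a call. It produces the flat literals of the clauses above in order of time, with fresh constants for new values. These literals form its *path condition* $pc(\pi)$. The execution is *feasible* if $pc(\pi)$ is satisfiable, and *admissible* if all its proper prefixes are feasible. A target is *reachable* if a feasible execution ends there.

A *derivation* of $\ell$ is a finite tree of renamed clauses whose root has head $R_\ell$. Each premise is the head of a child, and constants are otherwise kept distinct. A node $t$ has a set $\varphi_t$ of flat literals and a set of constants, its *bag*. The derivations of a target correspond to the executions ending there, with $pc(\pi)=\bigcup_t\varphi_t$.

An edge $e$ of a derivation is called a *cut*. Its *interface* $I_e$ is the set of arguments of the atom common to its two ends. A cut divides the tree into two *sides*, and a constant occurs on both sides iff it belongs to $I_e$.

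After an execution $\rho$, a class of $\cong_{pc(\rho)}$ is *live* if it contains the current value of a variable of the running procedure. Otherwise it is *dead*. A class is *above* $C$ if it can be reached from $C$ in zero or more steps, each from the class of an argument of an application to the class of its result.

**Definition 2 (Coherence [1], [2]).** An execution is *coherent* if every prefix $\rho$ satisfies the following conditions.

- **Memoizing.** If the next command is $x:=f(\vec y)$ and its application matches one in $pc(\rho)$, then the result of the latter is in a live class.
- **Early assume.** If the next command is $\mathbf{assume}(x=y)$, then every class above the class of $x$ or of $y$ is live.

An execution is *$k$-coherent* if it can be made coherent by giving each procedure $k$ ghost variables and inserting assignments $g:=x$ to them. Ghosts are passed as extra parameters in each call, and any of them may be handed back as extra outputs on a return. A UP is a *$k$-CUP* if all its admissible executions are $k$-coherent. A CUP is a $0$-CUP.

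Evaluating terms in the free model shows that, for iterative programs, the two conditions restate [1, Def. 3]. As in [2], the ghost assignments may depend on the whole execution. In particular, a program that becomes a CUP after a fixed insertion of ghost assignments is a $k$-CUP.

## IV. Logical Characterization of UP

An assertion of depth $d$ at a cut $e$ can mention an application only if its arguments can be written as terms of depth less than $d$ over $I_e$. The next definition imposes this restriction on congruence closure. The set $H_e^j$ collects the constants known to be expressible at $e$ with depth at most $j$.

**Definition 3 (Depth-$d$ Closure).** Let $D$ be a derivation and $d\ge0$. The *depth-$d$ closure* of $D$ consists of an equivalence relation $\sim$ on constants, a relation *available* between applications and nodes, and sets of constants $H_e^0\subseteq\dots\subseteq H_e^d$ for each cut $e$. These are the least ones satisfying the following rules.

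- **Base.** The two sides of each equation are equivalent. Each application is available at its own node. Also $I_e\subseteq H_e^0$, and each $H_e^j$ is a union of $\sim$-classes.
- **Carry.** If $a\approx f(\vec b)$ is available at one end of $e$, and $\vec b\subseteq H_e^j$ with $j<d$, then it is available at both ends and $a\in H_e^{j+1}$.
- **Merge.** If two matching applications are available at a common node, then their results are equivalent.

We say that $D$ is *refuted at depth $d$* if $\sim$ relates the two sides of a disequality of $D$.

The closure creates no terms and makes no case splits. It is computable in time polynomial in $|D|$ and $d$.

**Example 1.** The execution `x := f(a,h); y := f(b,h); h := g(h); assume(a = b); assume(x ≠ y)` follows the pattern of the counterexample in [1]. At depth 1, the first application is carried to the node of the second. Base gives $a\sim b$, even though this equality is assumed after `h` has been overwritten. Merge then gives $x\sim y$.

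**Theorem 1 (Logical Characterization of UP).** *For every UP and every $d\ge0$, there is a strongest inductive assertion map $\eta_d$ of depth at most $d$, and it is computable. For every location $\ell$, the following are equivalent:*

1. *$\ell$ has a certificate of depth at most $d$;*
2. *$\eta_d(\ell)$ is unsatisfiable;*
3. *every derivation of $\ell$ is refuted at depth $d$.*

The proof passes through families of local models. The *$d$-type* of a tuple of constants in a structure is the conjunction of all true literals of depth at most $d$ over that tuple. There are finitely many $d$-types. A *$d$-patchwork* of $D$ is a family of structures $M_t\models\varphi_t$, one for each node, such that the two ends of every cut $e$ give $I_e$ the same $d$-type. Its *root type* is the $d$-type of the arguments of the head at the root.

Lemma 1 is the usual description of predicate abstraction [10], applied to the atoms of depth at most $d$.

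**Lemma 1.** *Let $\eta_d(\ell)$ be the disjunction of the root types of all $d$-patchworks of derivations of $\ell$. Then $\eta_d$ is computable and is the strongest inductive assertion map of depth at most $d$.*

Lemma 2 is the main step.

**Lemma 2.** *A derivation has a $d$-patchwork iff it is not refuted at depth $d$.*

*Proof.* Suppose that $D$ is not refuted. Let $A_t$ be the set of applications available at $t$, and put $M_t=M(\sim,A_t)$. This is well defined by Merge. It satisfies $\varphi_t$, by Base and because no disequality is violated. All the $M_t$ have the same universe.

Let $e$ be a cut with ends $s$ and $t$. We claim that every term $u$ over $I_e$ of depth $j\le d$ has the same value in $M_s$ and $M_t$, and that if this value is a class, it is contained in $H_e^j$. This is clear for constants. Let $u=f(\vec u)$. By induction, $\vec u$ has the same values in both structures. There are two cases.

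- Some application of $f$ in $A_s\cup A_t$ has these values as its argument classes. By induction its arguments lie in $H_e^{j-1}$. By Carry it belongs to both $A_s$ and $A_t$, and its result lies in $H_e^j$. The class of this result is the value of $u$ in both structures.
- There is no such application. Then $u$ evaluates to the same formal term in both structures, and this term is not a class.

The claim shows that $(M_t)$ is a $d$-patchwork.

Conversely, let $(M_t)$ be a $d$-patchwork with disjoint universes. Consider a cut $e$ with ends $s,t$. Since the types agree, $u^{M_s}\mapsto u^{M_t}$, for terms $u$ over $I_e$ of depth at most $d$, is a partial bijection. Identify elements along all these bijections.

No two elements of the same $M_t$ become identified. Indeed, a closed walk in a tree reduces to the empty walk by cancelling immediate reversals, and a bijection followed by its inverse changes nothing. Thus all universes are now subsets of one set. Each constant $a$ has a single value $\bar a$, because its occurrences are connected through interfaces.

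We show the following by induction on the rules.

- (i) If $a\sim b$, then $\bar a=\bar b$.
- (ii) If $a\approx f(b_1,\dots,b_m)$ is available at $t$, then $\bar a,\bar b_1,\dots,\bar b_m\in M_t$ and $f^{M_t}(\bar b_1,\dots,\bar b_m)=\bar a$.
- (iii) If $a\in H_e^j$, then $\bar a$ is the value, at both ends of $e$, of a term over $I_e$ of depth at most $j$.

Base and Merge clearly preserve these statements. For Carry from $s$ to $t$, use (iii) to choose terms $u_i$ of depth at most $j<d$ with values $\bar b_i$. By (ii), the term $f(\vec u)$ has value $\bar a$ in $M_s$. Its depth is at most $j+1\le d$, so it has value $\bar a$ in $M_t$ too. This gives (ii) at $t$ and (iii) for $a$.

Each disequality $a\not\approx b$ holds in the structure of its node, so $\bar a\ne\bar b$. By (i), $D$ is not refuted. ∎

*Proof (Theorem 1).* Lemma 1 gives $\eta_d$ and the equivalence of (1) and (2). It also shows that (2) holds iff no derivation of $\ell$ has a $d$-patchwork. By Lemma 2, this is (3). ∎

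The proof uses only that the constraints are flat literals and that each atom has distinct arguments. Every system of constrained Horn clauses over EUF can be put in this form without changing its solutions. Hence Thm. 1 holds for all such systems.

If the exact depth does not matter, the criterion can be stated for ordinary congruence closure.

**Definition 4 (Width).** A class of constants is *shared* at a cut $e$ if it has a member on each side of $e$. It is *hidden* at $e$ if it is shared but does not meet $I_e$. The *width* of a merge sequence for a derivation is the largest number of classes hidden at any one cut in any one of its relations.

The next two lemmas convert width into depth and back. Let $N_d$ be the number of terms of depth at most $d$ over $2n$ constants.

**Lemma 3.** *A derivation with a refutation of width at most $w$ is refuted at depth $w+1$.*

**Lemma 4.** *A derivation refuted at depth $d$ has a refutation of width at most $N_d+1$.*

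**Theorem 2.** *A location $\ell$ of a UP has a certificate iff there is a $w$ such that every derivation of $\ell$ has a refutation of width at most $w$. In that case, it has a certificate of depth at most $w+1$.*

*Proof.* Combine Thm. 1 with Lemmas 3 and 4. ∎

A *tree interpolant* of an unsatisfiable derivation $D$ is a certificate for its root, when $D$ is read as a clause system with one predicate per node. For a path, this is a sequence interpolant.

**Corollary 1.** *The least depth of a tree interpolant of an unsatisfiable derivation is computable in polynomial time.*

*Proof.* By Thm. 1, it is the least $d$ at which $D$ is refuted. By Lemma 3, this $d$ is at most one more than the number of constants. Try each value. ∎

## V. Logical Characterization of $k$-CUP

From now on, put $w=k$ for iterative programs and $w=2k$ for programs with calls.

**Theorem 3 (Logical Characterization of $k$-CUP).** *Every $k$-CUP has an inductive assertion map $\eta$ of depth at most $w+1$ such that, for every target $\ell$, the formula $\eta(\ell)$ is satisfiable iff $\ell$ is reachable. For every $k\ge0$, both the bound $k+1$ for iterative programs and the bound $2k+1$ for programs with calls are optimal.*

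Lemma 5 says that coherence bounds the width.

**Lemma 5.** *Let $D$ be the derivation of an execution $\pi$ ending at a target, and let $\rho$ be a $k$-coherent prefix of $\pi$. Then $D$ has a merge sequence of width at most $w$ that ends in $\cong_{pc(\rho)}$, extended by the identity on the remaining constants.*

*Proof (Theorem 3).* Take $\eta=\eta_{w+1}$. If $\ell$ is reachable, then $\eta(\ell)$ is satisfiable because $\eta$ is inductive. Otherwise, every execution ending at $\ell$ is infeasible. Its shortest infeasible prefix is admissible, hence $k$-coherent. Lemma 5 gives a refutation of width at most $w$. By Lemma 3 and Thm. 1, $\eta(\ell)$ is unsatisfiable.

For optimality, work in the term algebra over a unary $f$ and constants $a,b$. For every $m$, the pairs $(a,f^{m+1}(a))$ and $(a,b)$ have the same $m$-type: in both, the only true atoms of depth at most $m$ are those of the form $u\approx u$. Write $S^j$ for $j$ copies of the command $S$, and $h_j$ for $f^j$ applied to the initial value of $x$.

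*Iterative case.* Consider

$$y:=x;\ (y:=f(y))^{k+1};\ \ \ell:\ (x:=f(x))^{k+1};\ \mathbf{assume}(x\ne y).$$

Its exit is unreachable. Saving $h_1,\dots,h_k$ in ghosts makes it coherent. In any certificate for the exit, the formula at $\ell$ must hold for $(x,y)=(a,f^{k+1}(a))$ and fail for $(a,b)$. Its depth therefore exceeds $k$.

*Case with calls.* Let $Q(u)$ execute $(u:=f(u))^{2k+1}$ and output $u$. Let main be

$$z:=x;\ (z:=f(z))^{k};\ y:=Q(x);\ (z:=f(z))^{k+1};\ \mathbf{assume}(y\ne z).$$

Again the exit is unreachable. To make the execution coherent, save $h_1,\dots,h_k$ in ghosts before the call. After recomputing these values, $Q$ overwrites the ghosts with $h_{k+1},\dots,h_{2k}$ and hands them back. In any certificate, the summary of $Q$ must hold for $(a,f^{2k+1}(a))$ and fail for $(a,b)$. Its depth therefore exceeds $2k$. ∎

**Example 2.** Thm. 2 applies beyond all $k$-CUPs. Run `y := x; z := x; while (*) {y := f(y); z := f(z)}` twice, then `assume(y ≠ z)`. If both loops make $i$ iterations, the congruence closure has $i-1$ classes hidden at the cut between the two runs. By Lemma 5, the program is not $k$-coherent for any $k$. Yet merging only within the second run gives a refutation of width $0$.

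### A. Relationship to Earlier Work

The iterative case $k=0$ of Thm. 3 is [1, Thm. 5]. We read "characterizes" there as exactness about which locations are reachable. The reachable *valuations* need not be definable at any depth, as the CUP `y := x; while (*) y := f(y)` shows. The idea that each ghost should cost one level of depth is suggested in the conclusion of [1]. The observation that coherence is related to pathwidth is due to [2].

Mathur, Mestel and Viswanathan [3] obtain decidability for a class of formulas that strictly extends CUPs. They use locally consistent diagrams, through which equalities propagate backwards. Jin and Mathur [4] extend this to higher-order recursion schemes. Patchworks, and the tables of Sec. VII, are forms of the same idea. What Thm. 1 adds is the exact correspondence, at every depth and without coherence, between invariants and a closure on the execution's own applications.

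Expressing congruence steps through shared terms is standard in EUF interpolation [7]. Jhala and McMillan [5] introduced interpolants restricted to a finite language as a route to complete refinement. Terauchi and Unno [6] note that the exact restricted search is hard for many theories. For conjunctions of EUF literals with a depth restriction, Cor. 1 decides existence in polynomial time.

## VI. Bisimulation of $k$-CUP

The transition system of an iterative UP has the feasible executions as its states. A transition extends an execution by one edge. This is the unfolding of the system of [1]. We require bisimilar states to be at the same location.

**Theorem 4.**

1. *If every infeasible execution of an iterative UP is refuted at depth $d$, then the UP is bisimilar to a finite system computable from it and $d$. This holds for every iterative $k$-CUP, with $d=k+1$.*
2. *Over a fixed signature of maximal arity $r\ge2$, every iterative CUP is bisimilar to a system with $2^{O(n^{2r-1}\log n)}$ states per location.*
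3. *For every $r\ge2$, there are iterative CUPs of size polynomial in $n$, over a fixed signature of maximal arity $r$, for which every bisimilar system has $2^{\Omega(n^{2r-1}\log n)}$ states.*

By part (1), model checking of temporal properties of locations is decidable for iterative $k$-CUPs.

For part (2), we describe a feasible execution $\pi$ by a short formula. Name each live class by a current value in it. Let $\Sigma(\pi)$ be the conjunction of:

- (a) the equalities between congruent current values;
- (b) the disequalities of $pc(\pi)$ between live classes;
- (c) the applications of $pc(\pi)$ whose arguments and result are live;
- (d) the implications $\vec y\approx\vec z\Rightarrow u\approx v$, one for each pair of applications that have the same symbol, live results $u,v$, and congruent dead arguments at the same nonempty set of positions. Here $\vec y$ and $\vec z$ are their remaining, live, arguments.

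Lemma 6 says that $\Sigma(\pi)$ determines the future.

**Lemma 6.** *Let $\pi\sigma$ be an execution of an iterative CUP with $\pi$ feasible, and let $\Gamma$ be the set of literals added by $\sigma$. Then $\pi\sigma$ is feasible iff $\Sigma(\pi)\wedge\Gamma$ is satisfiable.*

*Proof (Theorem 4).* (1) Let $\Theta(\pi)$ be the set of root types of the $d$-patchworks of $\pi$. By Lemma 2 and the hypothesis, $\pi$ is feasible iff $\Theta(\pi)\ne\emptyset$. For an edge $c$, the set $\Theta(\pi c)$ is computable from $\Theta(\pi)$ and $c$ by EUF satisfiability tests. Hence the map sending $\pi$ to its location and $\Theta(\pi)$ is a bisimulation onto a computable finite system. For $k$-CUPs, the hypothesis follows from Lemmas 3 and 5, as in the proof of Thm. 3.

(2) By Lemma 6, having the same location and equivalent formulas $\Sigma$, read over the program variables, is a bisimulation. Parts (a)–(c) are described by $O(n^2+n^r\log n)$ bits. In (d) there are $O(n^{2r-2})$ premises. For each premise, only the equivalence relation generated by its conclusions matters, and this takes $O(n\log n)$ bits. The total is $O(n^{2r-1}\log n)$ bits.

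(3) Take variables $a_{i,j},b_{i,j},u_j,v_j$ for $1\le i<r$ and $1\le j\le m$, and two more variables $h,x$. Thus $n=\Theta(m)$. Let $\vec a$ range over the tuples $(a_{1,j_1},\dots,a_{r-1,j_{r-1}})$, and likewise $\vec b$. For each $\vec a,\vec b,j$ in turn, the first phase chooses some $j'$ and runs

$$h:=\mathit{next}(h);\ x:=f(\vec a,h);\ \mathbf{assume}(x=u_j);\ x:=f(\vec b,h);\ \mathbf{assume}(x=v_{j'}).$$

The second phase has one branch for each $(\vec a,\vec b,j,j')$. That branch assumes $\vec a=\vec b$ componentwise, and then $u_j\ne v_{j'}$.

The program is coherent. No application is recomputed, every class strictly above a tested value contains a result of $f$, and all these results are live at each assumption.

Consider the runs of the first phase in which, for each $(\vec a,\vec b)$, the map $j\mapsto j'$ is a permutation $\theta_{\vec a,\vec b}$. All are feasible. After such a run, the branch $(\vec a,\vec b,j,j')$ is infeasible iff $j'=\theta_{\vec a,\vec b}(j)$. These $(m!)^{m^{2r-2}}$ runs are therefore pairwise non-bisimilar. ∎

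## VII. Complexity of Reachability

The input below is a program promised to be a $k$-CUP, the number $k$ in unary, and a target.

**Theorem 5.** *Reachability for $k$-CUPs is complete for the following classes. Hardness holds already for $k=0$.*

| | bounded arity | unbounded arity |
|---|---|---|
| iterative | PSPACE | EXPSPACE |
| recursive | EXPTIME | 2EXPTIME |

*Proof (upper bounds).* A *table* for $\ell$ consists of a set $X$ of at most $2n+w$ elements, a map from the arguments of $R_\ell$ to $X$, and, for each symbol, a partial map from tuples over $X$ to $X\cup\{\dagger\}$. The value $\dagger$ stands for a forgotten result. A clause turns tables for its premises into a table for its head in three nondeterministic steps.

1. Choose a set $Y$, injections of the premises' sets into $Y$, and values in $Y$ for the constants of the clause. These values must agree with the premises' maps and satisfy the clause's equations and disequalities. We take $Y$ to have no other elements.
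2. Collect the entries of the premises and the application of the clause, if any. Check that any two with the same symbol and arguments have the same value, and that this value is not $\dagger$.
3. Choose $X\subseteq Y$ of the permitted size, containing the values of the head's arguments. Keep the entries whose arguments lie in $X$, and replace values outside $X$ by $\dagger$.

We claim that a target is reachable iff some table for it can be produced.

Suppose a table is produced along a derivation $D$. Identify elements of the sets $Y$ of adjacent nodes along the injections. As in Lemma 2, no two elements of one $Y$ are identified. An element present at two nodes belongs to the set $X$ of every cut between them. Hence, if two applications have the same symbol and argument values, their entries survive up to the least common ancestor of their nodes. Step 2 there shows that their results are equal. The applications thus define partial functions, and any total extension is a model of $D$.

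Conversely, let $D$ be the derivation of a feasible execution. By Lemma 5, its congruence closure has at most $w$ hidden classes at each cut. At a cut, let $X$ be the set of shared classes. At the root, let $X$ be the set of classes of the head's arguments. At a node, let $Y$ be the set of classes that meet its bag or are shared at an incident cut.

Each entry at a cut $e$ then comes from an application below $e$. Its value is the class of the result if that class is shared at $e$, and $\dagger$ otherwise. If a matching application lies on the other side of $e$, then the class of the result is shared. So every check in Step 2 succeeds, and the claim follows.

A table has size $S$ polynomial in the input size and $(2n+w)^r$. For iterative programs, guess one table after another and apply Savitch's theorem. For recursive programs, compute all producible tables in time exponential in a polynomial of $S$. Since $S$ is polynomial for bounded $r$ and exponential in general, the four bounds follow. ∎

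*Proof (lower bounds).* Programs without function symbols are coherent and simulate Boolean programs. This gives the bounds for bounded arity, already stated in [2].

For unbounded arity, let $T$ be an alternating Turing machine that halts on every branch and uses space $2^m$, with $m$ polynomial in the input length. Acceptance by such machines is 2EXPTIME-hard [9]. Encode configurations as words of length $2^m$ over an alphabet $\Delta\supseteq\{0,1\}$. Each non-halting configuration has a left and a right successor, and each letter of a successor is determined by three adjacent letters.

The program first assumes that variables $c_a$, for $a\in\Delta$, are pairwise distinct. It never assigns to them and passes them to every call. A position is a tuple $\vec b$ of $m$ variables holding copies of $c_0$ or $c_1$, used as a binary counter. A configuration is named by a value $h$, its *handle*. The letter $a$ is written at position $\vec b$ by

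$$v:=\mathit{cell}(h,\vec b);\ \mathbf{assume}(v=c_a).$$

It is read by recomputing $\mathit{cell}(h,\vec b)$ and comparing the result with the variables $c_a$.

The procedure $\mathit{Eval}(h)$ scans the configuration to find the state. In a halting state it outputs $c_1$ or $c_0$. Otherwise it computes the handles $\mathit{left}(h)$ and $\mathit{right}(h)$, writes the two successors, calls itself on both, and combines the answers. Main writes the initial configuration and reaches the target if $\mathit{Eval}$ outputs $c_1$. The program has polynomial size.

Handles are distinct terms, and each cell is written once, before it is read. So the execution that follows $T$ is feasible. Apart from the writes and the initial disequalities, every test compares values already known to equal particular $c_a$. So every deviating execution is infeasible.

The program is coherent. Only applications of $\mathit{cell}$ are recomputed, and every class strictly above a tested value contains a result of $\mathit{cell}$. Each such result is congruent to some $c_a$, except the one being written, which is held in $v$.

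If $T$ is deterministic, a loop over two handles replaces the recursion. This gives EXPSPACE-hardness for iterative CUPs. ∎

By Thm. 1, the existence of a certificate of a given depth is decidable. The bound on the depth cannot be dropped.

**Theorem 6.** *For iterative UPs, it is undecidable whether a target has a certificate. It is also undecidable whether the program is a $k$-CUP for some $k$.*

*Proof.* Simulate a deterministic two-counter machine, with a variable $z$ standing for zero. A counter $x$ starts as a copy of $z$, is tested by comparison with $z$, and is decremented by $x:=\mathit{pred}(x)$. It is incremented by

$$y:=\mathit{succ}(x);\ u:=\mathit{pred}(y);\ \mathbf{assume}(u=x);\ \mathbf{assume}(y\ne z);\ x:=y.$$

The path condition decides every zero test, and the natural numbers satisfy it along the machine's run. So the feasible executions are exactly the prefixes of the simulated run. Let the target be the rejecting state.

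If the machine halts, there are finitely many admissible executions. Saving each value in its own ghost shows that the program is a $k$-CUP for some $k$. By Thm. 3, the target has a certificate if the machine accepts. It has none if the machine rejects. The accepting and the rejecting machines are recursively inseparable, which proves the first claim.

Suppose the second property were decidable. If it fails, the machine does not halt. If it holds, search in parallel for a feasible execution to the target and for a certificate. By Thm. 3, one search succeeds. This would decide whether the machine rejects. ∎

## VIII. Conclusion

A quantifier-free invariant of depth $d$ proves exactly what the depth-$d$ closure can refute one execution at a time. Coherence is one way to keep refutations narrow, and a refutation of width $w$ needs depth at most $w+1$. This gives the optimal depths $k+1$ and $2k+1$, finite bisimulations for iterative $k$-CUPs, and matching complexity bounds.

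Our bound on the size of the bisimulation is tight only for $k=0$, and its dependence on $k$ remains open. On the practical side, the closure tells a refinement loop the least depth that eliminates a spurious counterexample. It would be useful to extract interpolants of that depth that are also small.

## Appendix: Proofs

*Proof (Lemma 1).* Let $T(\ell)$ be the least sets of $d$-types closed under the following rule. If a structure satisfies the literals of a clause with head $R_\ell$, and gives each premise $R_{\ell'}$ a type in $T(\ell')$, then the type it gives the head is in $T(\ell)$. Each instance of the rule is an EUF satisfiability test, so these sets are computable.

Unfolding the definition shows that $T(\ell)$ is the set of root types of $d$-patchworks of derivations of $\ell$. Closure under the rule says that $\eta_d$ is inductive. Let $\eta$ be any inductive map of depth at most $d$. The truth of $\eta(\ell)$ depends only on the $d$-type. By induction on the rule, every type in $T(\ell)$ therefore entails $\eta(\ell)$. ∎

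The next two proofs use a simple observation.

$(*)$ *If two classes are not shared at $e$ and a step merges them into a shared class, then it is a congruence step whose applications lie on opposite sides of $e$.*

Indeed, the two classes lie strictly on opposite sides, while the two constants of an equation lie in one bag. We say that a congruence step *spans* $e$ if its applications lie on opposite sides. The argument classes of such a step are shared before it, and the class of its results is shared after it.

*Proof (Lemma 3).* Let $\sim_0,\sim_1,\dots$ be the refutation, and consider the depth-$(w+1)$ closure. We prove two statements by induction on $i$. First, $\sim_i$ is contained in $\sim$. Second, for each congruence step among the first $i$ steps, both applications are available along the whole path between their nodes.

Assume both statements for $i$, and fix a cut $e$. Let $X_0$ be the set of $\sim_i$-classes that meet $I_e$. Obtain $X_{j+1}$ from $X_j$ by adding the result class of each of the first $i$ steps that spans $e$ and has all its argument classes in $X_j$. All these classes are shared. At most $w$ shared classes lie outside $X_0$, so the chain is constant from $X_w$ on.

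Every shared $\sim_i$-class belongs to $X_w$. To see this, we show by induction on $i'\le i$ that each shared $\sim_{i'}$-class is contained in a member of $X_w$. A shared singleton lies in $I_e$. If a merged class has a part that was already shared, the hypothesis applies to that part. Otherwise, by $(*)$, it arises from a step spanning $e$. The argument classes of this step were already shared, so they lie in members of $X_w$. Its result then lies in a member of $X_{w+1}=X_w$.

By the two statements for $i$ and by Carry, each class in $X_j$ is contained in $H_e^j$, for $j\le w$. Hence, at every cut $e$, every shared $\sim_i$-class is contained in $H_e^w$.

Now consider step $i+1$. If it uses an equation, Base applies. If it is a congruence step, its argument classes are shared at every cut between its two applications. Carry therefore makes both applications available along the whole path, and Merge relates their results. This completes the induction. The last relation violates a disequality, and so does $\sim$. ∎

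*Proof (Lemma 4).* Compute the closure one rule instance at a time, using Carry only when Base and Merge yield nothing new. The merges performed form a refutation. Fix a cut $e$. Call a class *marked* if it contains the result of an application to which Carry has been applied at $e$.

Every hidden class is marked, by induction on the merges. If a merged class is hidden and one of its parts was shared, then that part was hidden, hence marked. Otherwise, by $(*)$, the merge compares two applications from opposite sides at a common node. One of them has been carried over $e$.

It remains to count marked classes. Consider a moment when Base and Merge yield nothing new, and define a partial map $\mathrm{val}$ from terms over $I_e$ to classes. A constant maps to its class. A term $f(\vec u)$ maps to the result class of an application of $f$ that has been carried over $e$ and has argument classes $\mathrm{val}(\vec u)$, if there is one. This class is unique, because all such applications are available at a common node.

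By induction on the rule instances applied so far, each class meeting $H_e^j$ is $\mathrm{val}(u)$ for some $u$ of depth at most $j$. Marked classes meet $H_e^d$, so at such a moment there are at most $N_d$ of them. One use of Carry marks at most one more class, and the other rules do not increase the count. ∎

*Proof (Lemma 5).* First let $k=0$. Process the literals of $\rho$ in order of time, and complete the congruence closure after each one. We check that every merge joins two classes that meet a common bag.

- An equation from a copy, from parameter passing, or from a return has both constants in one bag. One of them occurs in no earlier literal, so no congruence step follows.
- For $x:=f(\vec y)$, the new result occurs in no earlier literal. At most one merge is needed, with the result of a matching application. By memoizing, that class is live. So both classes meet the bag of the command.
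- For $\mathbf{assume}(x=y)$, let $U$ be the set of old classes above those of $x$ and $y$. All are live, by the early assume condition. We claim that every merge joins unions of classes in $U$. This holds for the first merge. In any later congruence step, the two applications did not match under the old relation, since otherwise their results would already be equivalent. So at some position their arguments lie in distinct old classes that have since been merged. By induction these classes are in $U$, and hence so are the old classes of both results.

Such a sequence has width $0$. Initially no class is hidden. Suppose that $C$ and $C'$ are not hidden, that both meet the bag of $t$, and that $C\cup C'$ is shared at $e$. Both have members on the side of $t$, and one of them has a member on the other side. That class is shared, so it meets $I_e$. Hence $C\cup C'$ is not hidden.

For general $k$, insert ghost assignments that make $\rho$ coherent, and continue with the rest of $\pi$. Let $\hat D$ be the resulting derivation. The case $k=0$ gives a merge sequence of width $0$ for $\hat D$. Each added literal is an equation that attaches a new ghost constant to a class. So deleting the ghost constants leaves a merge sequence for $D$ that ends in $\cong_{pc(\rho)}$.

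Each cut $e$ of $D$ corresponds to a cut $\hat e$ of $\hat D$ that separates the original nodes in the same way. The interface $I_{\hat e}$ consists of $I_e$, the $k$ current ghost values and, inside a called procedure, the $k$ ghost values on entry. A class hidden at $e$ comes from a class shared at $\hat e$. That class meets $I_{\hat e}$, necessarily in a ghost constant. Distinct classes contain distinct constants, so at most $w$ classes are hidden at $e$. ∎

*Proof (Lemma 6).* Since $pc(\pi)\models\Sigma(\pi)$, feasibility implies satisfiability. Conversely, suppose that $\pi\sigma$ is infeasible. Shortening $\sigma$, we may assume that $\pi\sigma$ is admissible, hence coherent. Take the refutation built in the proof of Lemma 5. Below, *dead* means dead after $\pi$.

Each class merged while $\sigma$ is processed contains a current value or the constant just introduced. By induction, no dead class takes part in any such merge. Replace the constants in the live classes of $\pi$ by the names of these classes. We show by induction that $\Sigma(\pi)\wedge\Gamma$ entails each merge made during $\sigma$.

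This is clear for equations. In a congruence step, neither result is dead. If no argument is dead, then each of the two applications belongs to $\Gamma$ or to part (c). Otherwise, each dead argument lies in the same dead class as the corresponding argument of the other application. Both applications then belong to $\pi$, and part (d) supplies the step.

The violated disequality belongs to $\Gamma$ or to $pc(\pi)$. In the second case, its sides lay in distinct classes after $\pi$, and these were later merged. Both classes were therefore live, and the disequality is in part (b). Hence $\Sigma(\pi)\wedge\Gamma$ is unsatisfiable. ∎
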